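\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Get}{\mathit{Get}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Last}{\mathit{Last}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\announce}[2]{\begin{center}\fbox{\begin{minipage}{0.85\textwidth}
\textbf{Theorem~\ref{#1}:} \emph{#2}\end{minipage}}\end{center}}

\newcommand{\MainText}{Let $k\geq1$. The $\Sigma_k$ theory of $\TA^+$ is in
$(k-1)$-NEXPTIME, even if the order is part of the input. For every fixed order
over a non-monadic signature, the $\Sigma_k$ theories of $\TA$ and $\TA^+$ are
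$(k-1)$-NEXPTIME-complete, and their full theories are TOWER-complete.}
\newcommand{\MonadicText}{For every fixed order over a monadic signature with
at least two symbols and every $k\geq1$, the $\Sigma_k$ theory of $\TA$ is
$\Sigma_k^p$-complete. The full theory is AEXP(poly)-complete if there are at
least two unary symbols, and PSPACE-complete otherwise.}
\newcommand{\ConjText}{For every fixed order, solvability of constraints is in
P if the signature is monadic, and NP-complete otherwise.}

\title{Knuth-Bendix constraint solving with $k$ quantifier blocks\\
is $(k-1)$-NEXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\Sigma_k$ theory of a term algebra with a Knuth-Bendix order
is $(k-1)$-NEXPTIME-complete for every $k$, provided some symbol has arity at
least two. The upper bound holds even when the order is part of the input, with
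weights in binary. For all other nontrivial signatures the $\Sigma_k$ theory is
$\Sigma_k^p$-complete, and conjunctions of atoms can be solved in polynomial
time.
\end{abstract}

\section{Introduction}

Ordering constraints record the side conditions of ordered rewriting and
ordered resolution. Asking whether an inference is possible leads to an
existential formula. Asking whether one existential condition entails another,
or whether a term is the least one with some property, leads to quantifier
alternation.

For lexicographic path orders, two quantifier blocks already give
undecidability \cite{CT}. The Knuth-Bendix order \cite{KB} behaves better.
Korovin and Voronkov \cite{KV} proved that its existential theory is
NP-complete for every fixed order over at least two symbols. They left two
questions: whether the full first-order theory is decidable, and how hard it is
to solve conjunctive constraints when all arities are at most one. Zhang, Sipma
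and Manna \cite{ZSM} answered the first question positively by quantifier
elimination. To our knowledge, no elementary upper bound has been established
even for the $\exists^*\forall^*$ fragment, and the second question has
remained open.

In this paper we find the exact complexity for every number of quantifier
blocks and every Knuth-Bendix order. The main theorem of \cite{KV} is the case
of one block, which we also strengthen by making the order part of the input.
Our tool is a procedure that removes a whole block of quantifiers at the cost
of one exponential. We also answer the second question of \cite{KV}: the
problem is in P, whereas it is NP-complete for every order over any other
signature.

Section~\ref{sec:prelim} fixes the notation and states the results.
Section~\ref{sec:forms} replaces quantified term variables by equations between
ordinals, and Section~\ref{sec:presburger} reduces these equations to
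Presburger arithmetic. The theorems are proved in Section~\ref{sec:main}.
Section~\ref{sec:related} compares them with earlier work.

\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a finite signature with at least one constant, and let $\ar(g)$ be
the arity of $g\in\F$. The signature is \emph{monadic} if all arities are at
most $1$. Outside formulas, ``term'' means ground term.

\begin{definition}
A \emph{weight function} is a map $w:\F\to\nat$ that is positive on constants
and vanishes on at most one unary symbol. We reserve the letter $f$ for that
symbol, which need not exist. A \emph{precedence} is a linear order $\ll$ on
$\F$ in which $f$, if present, is greatest. The \emph{weight} $|t|$ of a term
is the sum of the weights of its symbol occurrences. In the \emph{Knuth-Bendix
order}, or simply the \emph{order}, $s=g(s_1,\dots,s_r)\prec
t=g'(t_1,\dots,t_{r'})$ holds if $(|s|,g,s_1,\dots,s_r)$ is lexicographically
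smaller than $(|t|,g',t_1,\dots,t_{r'})$, the entries being compared by $<$,
$\ll$ and $\prec$.
\end{definition}

This is a well-order. Let $W$ be the largest weight of a symbol, and $A$ the
maximum of $1$ and the arities. When the order is part of the input, arities
are written in unary and weights in binary.

We write $\TA$ for the term algebra of $\F$ with the relation $\prec$. The
structure $\TA^+$ has in addition a sort $\nat$, the function $|\cdot|$, and
all \emph{Presburger atoms}, that is, linear inequalities and congruences with
coefficients in binary. A \emph{constraint} is a conjunction of atoms $s=t$ and
$s\prec t$. The \emph{$\Sigma_k$ theory} of a structure consists of its true
prenex sentences with $k$ alternating, possibly empty, quantifier blocks, the
first of which is existential.

Put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-NEXPTIME is
nondeterministic time $\exp_j(n^{O(1)})$, so $0$-NEXPTIME is NP. The class
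AEXP(poly) is alternating exponential time with polynomially many alternations.
TOWER is time $\exp_{e(n)}(1)$ for elementary $e$. Completeness refers to
elementary reductions for TOWER \cite{Schmitz} and to polynomial-time
reductions otherwise. Our main result reads as follows.

\announce{thm:main}{\MainText}

\noindent The remaining signatures are classified by the next theorem.

\announce{thm:monadic}{\MonadicText}

\noindent For conjunctions we obtain a dichotomy.

\announce{thm:conj}{\ConjText}

We use two facts about Presburger arithmetic.
\begin{description}
\item[(PA1)] Truth of existential sentences is in NP \cite{BT}.
\item[(PA2)] An existential formula of length $n$ can be converted into an
equivalent quantifier-free formula in time $2^{n^{O(1)}}$ \cite{HKMMZ}.
\end{description}

The upper bounds rest on the following idea. A quantified variable of maximal
weight matters only through its position between its two neighbours. If its
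shape is not prescribed, it merely cuts an interval into two parts, which is an
equation between order types. If its shape is prescribed, the intervals around
it can be computed from its arguments. In neither case do we create new
quantified term variables. We now set up a language for this argument.

A \emph{core} is a term whose root is not $f$. Every term is uniquely $f^h(t)$
with $t$ a core. We call $h$ its \emph{height}; if $f$ is absent, the only
height is $0$. Since $f$ is greatest in the precedence, for cores $s,t$ we have
\begin{equation}\label{eq:lex}
f^h(s)\prec f^{h'}(t)\iff(|s|,h,s)<_{\mathrm{lex}}(|t|,h',t).
\end{equation}
The arguments of a core are strictly lighter than the core itself.

Let $C(m)$ be the order type of the set of cores of weight $m$. For $1\leq
r\leq A$ let $P_r(m;a,b)$ be the order type of the lexicographically ordered
set of $r$-tuples of terms of total weight $m$ whose first component has weight
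in $[a,b)$. Put $P_r(m)=P_r(m;0,m+1)$, and let $P_0(m)$ be $1$ for $m=0$ and
$0$ otherwise. We call $C$ and the $P_r$ \emph{counting functions}; their
arguments are arbitrary integers. Let $\eta=\omega$ if $f$ is present and
$\eta=1$ otherwise. Recalling that $\alpha\cdot\beta$ consists of $\beta$
copies of $\alpha$, we have
\begin{equation}\label{eq:rec}
\begin{gathered}
C(m)=\sum_{g\neq f}P_{\ar(g)}(m-w(g)),\qquad P_1(m)=C(m)\cdot\eta,\\
P_r(m;a,b)=\sum_{a\leq j<b}P_{r-1}(m-j)\cdot P_1(j),
\end{gathered}
\end{equation}
with sums taken in increasing order of $g$ and $j$. From the values at smaller
weights, these equations give first $P_r(m)$ for $r\geq2$, then $C(m)$, then
$P_1(m)$. Hence all values are below $\omega^\omega$. We consider only such
ordinals.

\begin{definition}
Let $D\geq1$ and let $\alpha$ have Cantor normal form $\sum_i\omega^ia_i$. Put
\[
[\alpha]_D=\omega^D\varepsilon+\omega^{D-1}\min(a_{D-1},2^D)+\dots+\min(a_0,2^D),
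\]
where $\varepsilon=1$ if $\alpha\geq\omega^D$ and $\varepsilon=0$ otherwise.
Ordinals of this form are \emph{$D$-reduced}; they take $O(D^2)$ bits. We write
$\alpha\equiv_D\beta$ if $[\alpha]_D=[\beta]_D$.
\end{definition}

Note that $\equiv_{D+1}$ refines $\equiv_D$. For cores $s,t$, the \emph{gap}
$\gamma(s,t)$ is the order type of the set of cores $u$ with $s\prec u\prec t$
and $|s|=|u|=|t|$. The gaps $\gamma(-\infty,t)$ and $\gamma(s,+\infty)$ are
defined by dropping the conditions involving $s$ and $t$, respectively.

The language $\Lang$ has two sorts, cores and natural numbers. For a core
$t=g(f^{e_1}(t_1),\dots,f^{e_r}(t_r))$ with cores $t_i$, put $\sigma_i(t)=t_i$,
$h_i(t)=e_i$ and $\rt(t)=g$, identifying a symbol with its position in the
precedence. For $r<i\leq A$ put $\sigma_i(t)=t$ and $h_i(t)=0$. \emph{Core
terms} are built from core variables by the $\sigma_i$. \emph{Numerical terms}
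are numerical variables and $|u|$, $h_i(u)$, $\rt(u)$ for core terms $u$. The
atoms of $\Lang$ are
\begin{enumerate}
\item Presburger atoms in numerical terms;
\item \emph{comparisons} $u=v$ and $u\prec v$ of core terms;
\item \emph{gap atoms} $\gamma(u,v)\equiv_D\beta$, where $\beta$ is
$D$-reduced, the \emph{precision} $D$ is written in unary, and one endpoint may
be infinite.
\end{enumerate}

\begin{lemma}\label{lem:translate}
Given an order and a prenex sentence of $\TA^+$, one can compute in polynomial
time an equivalent prenex sentence of $\Lang$ with the same pattern of
quantifier blocks and without gap atoms.
\end{lemma}

\begin{proof}
Name the nonvariable subterms by new variables of the innermost block. Their
defining equations become conjuncts if that block is existential and premises
if it is universal. Replace each term variable $x$ by a core variable $x^\circ$
and a numerical variable $n_x$, with the meaning $x=f^{n_x}(x^\circ)$. If $f$
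is absent, use $0$ for $n_x$. Now $|x|$ becomes $|x^\circ|$, equality is
componentwise, and $\prec$ is given by \eqref{eq:lex}. The atom $x=f(y)$
becomes $n_x=n_y+1\wedge x^\circ=y^\circ$. For $g\neq f$, the atom
$x=g(y_1,\dots,y_r)$ becomes
\[
n_x=0\wedge\rt(x^\circ)=g\wedge
\bigwedge_i\bigl(h_i(x^\circ)=n_{y_i}\wedge\sigma_i(x^\circ)=y_i^\circ\bigr).
\qedhere
\]
\end{proof}

We say that a nondeterministic algorithm \emph{transforms} $\varphi$ into
formulas of some kind if each branch rejects or outputs one such formula, and
$\varphi$ is equivalent to the disjunction of all outputs. In the next two
sections the order is always part of the input.

\section{Ordinal forms}\label{sec:forms}

In this section we remove existentially quantified core variables. We first
express the gap between two cores through their arguments.

The \emph{key} of a core $t=g(f^{e_1}(t_1),\dots,f^{e_r}(t_r))$ is the sequence
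\[
(t^0,\dots,t^{3r})=(g,\;|t_1|,e_1,t_1,\;\dots,\;|t_r|,e_r,t_r).
\]
By \eqref{eq:lex}, cores of equal weight are ordered lexicographically by their
keys. For a position $j$ and an interval $J$ of possible entries, let
$Z(t,j,J)$ be the order type of the set of cores of weight $|t|$ whose key
agrees with that of $t$ before position $j$ and has its $j$th entry in $J$. Put
$m_i=|t_{i+1}|+\dots+|t_r|$. Listing the remaining entries in lexicographic
order gives
\begin{equation}\label{eq:slices}
Z(t,j,J)=\begin{cases}
\sum_{g'\in J,\,g'\neq f}P_{\ar(g')}(|t|-w(g')) & \text{if } j=0,\\
P_{r-i+1}(|t_i|+m_i;a,b) & \text{if } j=3i-2,\ J=[a,b),\\
P_{r-i}(m_i)\cdot C(|t_i|)\cdot\mathrm{type}(J) & \text{if } j=3i-1,\\
P_{r-i}(m_i)\cdot\gamma(u,v) & \text{if } j=3i,\ J=(u,v).
\end{cases}
\end{equation}
In the second line an infinite upper end is replaced by $b=|t_i|+m_i+1$. In the
third line $J$ is an interval of heights. Its type is $e$ for $(-\infty,e)$ and
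$e'-e-1$ for $(e,e')$. For $(e,+\infty)$ it is $\omega$ if $f$ is present and
$0$ otherwise.

\begin{lemma}\label{lem:gap}
Let $s\prec t$ be cores of equal weight whose keys first differ at position
$j$. Then
\[
\gamma(s,t)=\sum_{i>j}Z(s,i,(s^i,+\infty))+Z(s,j,(s^j,t^j))
+\sum_{i>j}Z(t,i,(-\infty,t^i)),
\]
where $i$ decreases in the first sum and increases in the last. The gaps
$\gamma(s,+\infty)$ and $\gamma(-\infty,t)$ equal the first and the last sum,
respectively, taken over all positions.
\end{lemma}

\begin{proof}
The key of a core between $s$ and $t$ agrees with both keys before position
$j$. Its $j$th entry is $s^j$, or lies strictly between $s^j$ and $t^j$, or is
$t^j$. In the first case, group the cores by the position at which they first
exceed the key of $s$; later positions give smaller cores. The third case is
symmetric, and the same grouping gives the one-sided gaps.
\end{proof}

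Fix a set of free variables. A \emph{parameter} is a core term built from a
free variable. A \emph{node} is a parameter or a bound core variable. A
\emph{basic term} is one of the following: a gap whose endpoints are nodes or
infinite, a counting function applied to linear expressions, a linear
expression, or $\omega$.

\begin{definition}
A \emph{system} is a conjunction of
\begin{enumerate}
\item Presburger literals and comparisons of nodes;
\item \emph{definitions} $u=g(f^{e_1}(v_1),\dots,f^{e_r}(v_r))$, where $g\neq
f$, the \emph{head} $u$ and the \emph{arguments} $v_i$ are nodes, and the $e_i$
are numerical variables (or $0$, if $f$ is absent);
\item \emph{gap literals} $\xi\equiv_D\beta$ and $\xi\not\equiv_D\beta$, where
$\xi$ is a gap or an ordinal variable;
\item a list of \emph{equations} $\alpha=E$ or $\alpha+1+\beta=E$. Here
$\alpha,\beta$ are ordinal variables and $E$ is a sum of products. Each product
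consists of at most two counting terms followed by a basic term or an ordinal
variable.
\end{enumerate}
The functions $\sigma_i,h_i,\rt$ are applied only to parameters. Each ordinal
variable occurs exactly once on the left of an equation, which
\emph{introduces} it, and it occurs on the right only in earlier equations. All
variables other than the free ones are existentially quantified. A system
without bound core variables and without definitions is in \emph{ordinal form}.
\end{definition}

Whenever we use a linear expression as a factor, the Presburger literals will
force it to be nonnegative.

\begin{lemma}\label{lem:forms}
A nondeterministic polynomial-time algorithm transforms any existential formula
of $\Lang$ into systems in ordinal form. Their gap literals all arise from gap
atoms of the input and keep their precision.
\end{lemma}

\begin{proof}
Guess truth values of the atoms that make the matrix true. Replace each negated
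comparison by one of the two remaining positive comparisons. As long as a bound
variable $y$ stands under $\sigma_i$, $h_i$ or $\rt$, guess its root, add a
definition of $y$ with fresh variables, and use it to evaluate these functions
on $y$ until none is applied to $y$. Each such step removes an occurrence of
one of these functions. We obtain a system of polynomial size with no
equations.

We then work in rounds, each using the first applicable rule below.
\begin{enumerate}
\item If a comparison equates a bound variable $y$ with another node,
substitute that node for $y$.
\item Replace a definition $u=g(f^{e_1}(v_1),\dots,f^{e_r}(v_r))$ of a
parameter $u$ by $\rt(u)=g$ and all $h_i(u)=e_i$ and $\sigma_i(u)=v_i$.
\item If a variable has two definitions, reject if their roots differ.
Otherwise replace one of them by the equalities of corresponding heights and
arguments.
\item If a bound core variable remains, eliminate one as follows.
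\end{enumerate}

\emph{Choosing the variable.} Guess how every two nodes of the system compare
in weight and in the order. This arranges them in \emph{rows} of equal weight,
each linearly preordered. Reject if the guess is inconsistent, contradicts a
comparison of the system, or fails to put every argument of a definition in a
lighter row than its head. Add all guessed relations. If rule~1 now applies,
apply it and end the round.

Otherwise consider the heaviest row containing a bound variable. Choose a bound
variable $y$ in it, \emph{without a definition if possible}. All heads are
bound variables, so $y$ is not an argument of any definition. Let $u$ be a
greatest node below $y$ in this row, or $-\infty$ if there is none. Let $v$ be
a least node above $y$ in the row, or $+\infty$.

\emph{Isolating the variable.} Consider a gap $\gamma(s,y)$ of the system other
than $\gamma(u,y)$. It equals $0$ if $s$ is a node outside the row or not below
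$y$. It equals $\gamma(u,y)$ if $s=u$ was guessed. In the remaining case it
equals $\gamma(s,u)+1+\gamma(u,y)$. Replace the gap by a fresh ordinal variable
and append the equation giving this value. Treat the gaps $\gamma(y,s)$
symmetrically.

Next replace $\gamma(u,y)$, $\gamma(y,v)$ and $|y|$ everywhere by fresh
variables $\alpha$, $\beta$ and $m$. Delete the comparisons involving $y$ and
set aside its definition, if any. The rest of the system no longer contains
$y$. It remains to express that some $y$ satisfies its definition and
\begin{equation}\label{eq:local}
|y|=m,\qquad u\prec y\prec v,\qquad\gamma(u,y)=\alpha,\qquad\gamma(y,v)=\beta.
\end{equation}
Indeed, the deleted comparisons follow from \eqref{eq:local} and the retained
relations. These relations also say that each of $u,v$ that is a node has
weight $m$.

\emph{Case 1: $y$ has no definition.} A well-ordered set has an element with
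order type $\alpha$ below it and $\beta$ above it exactly when its type is
$\alpha+1+\beta$. So we append $\alpha+1+\beta=\gamma(u,v)$, or
$\alpha+1+\beta=C(m)$ if both endpoints are infinite.

\emph{Case 2: $y$ has a definition.} Add the equality of $m$ with the weight of
its right side. By the choice of $y$, each of $u,v$ is infinite, a defined
variable, or a parameter. The key of a defined variable can be read from its
definition. For a parameter, guess and record its root; its key is then
expressed by $\sigma_i$, $h_i$ and $|\cdot|$. None of these keys contains $y$.

If $u$ is a node, guess the first position at which the keys of $u$ and $y$
differ. Add the conditions that the earlier entries are equal and that the
entry of $u$ at this position is smaller. Taken over all guesses, this
expresses $u\prec y$. Do the same for $y$ and $v$. Finally append $\alpha=E$
and $\beta=E'$, where $E$ and $E'$ are the expressions for $\gamma(u,y)$ and
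$\gamma(y,v)$ from Lemma~\ref{lem:gap} and \eqref{eq:slices}, with $m$ written
for $|y|$. The conditions added say exactly that the core given by the
definition satisfies \eqref{eq:local}.

\emph{Complexity.} Each round decreases the number of bound core variables plus
the number of definitions. It creates at most $2A$ nodes, each by applying one
$\sigma_i$ to an existing parameter. Hence the number of rounds, the number of
nodes and their lengths are polynomial. The size of what a round adds is
polynomial in these quantities and in the size of the order; in particular, the
number of equations it appends is linear in the number of nodes. Substitutions
insert only variables and nodes. When no rule applies, the system is in ordinal
form.
\end{proof}

\section{From ordinal forms to Presburger arithmetic}\label{sec:presburger}

We now remove the ordinal variables. The first lemma will show that it suffices
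to solve the equations approximately.

\begin{lemma}\label{lem:ordinals}
\begin{enumerate}
\item The relation $\equiv_D$ is compatible with ordinal sum and product, and
both operations can be computed on $D$-reduced ordinals in time polynomial in
$D$.
\item If $\xi\equiv_{D+2}\alpha+1+\beta$, then $\xi=\alpha'+1+\beta'$ for some
$\alpha'\equiv_D\alpha$ and $\beta'\equiv_D\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Zero forms a class by itself. Let $\alpha,\beta>0$ have degrees $d,e$ and
coefficients $a_i,b_i$. The coefficient of $\omega^i$ in $\alpha+\beta$ is
$a_i$ for $i>e$, is $a_e+b_e$ for $i=e$, and is $b_i$ for $i<e$. In
$\alpha\cdot\beta$ it is $b_{i-d}$ for $i>d$, is $a_db_0$ for $i=d$, and is
$a_i\min(b_0,1)$ for $i<d$. The degrees of the results are $\max(d,e)$ and
$d+e$. The classes of $\alpha$ and $\beta$ determine $\min(d,D)$ and
$\min(e,D)$, so by these formulas they determine the classes of the results.

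(2) We first prove:
\begin{quote}
$(*)$ if $\delta>0$ and $\xi\equiv_{D+1}\alpha+\delta$, then
$\xi=\alpha'+\delta'$ with $\alpha'\equiv_D\alpha$ and $\delta'\equiv_D\delta$.
\end{quote}
Let $e$ be the degree of $\delta$. If $e>D$, then $\xi\geq\omega^{D+1}$, and we
take $\alpha'=[\alpha]_D$ and $\delta'=\xi$. Suppose $e\leq D$, and let $x,a,b$
be the coefficients of $\omega^e$ in $\xi,\alpha,\delta$. Either $x=a+b$ or
both numbers are at least $2^{D+1}$. In both cases $x=a'+b'$ with $a'\equiv_Da$
and $b'\equiv_Db$: in the second case, truncate the smaller of $a,b$ at $2^D$
and give the rest of $x$ to the other. Let $\alpha'$ have the coefficients of
$\xi$ above $e$, the coefficient $a'$ at $e$, and those of $\alpha$ below $e$.
Let $\delta'$ have leading term $\omega^eb'$ and the coefficients of $\xi$
below $e$. This proves $(*)$.

Now apply $(*)$ to $\delta=1+\beta$ with $D+1$ in place of $D$. Then
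$\delta'>0$, so $\delta'=1+\beta'$, and $1+\beta'\equiv_{D+1}1+\beta$ implies
$\beta'\equiv_D\beta$.
\end{proof}

\begin{lemma}\label{lem:count}
Given a counting function $B$ and a $D$-reduced ordinal $\beta$, one can
compute a quantifier-free Presburger formula for $B\equiv_D\beta$ in time
polynomial in $D+|\F|+A+W$. For a fixed order over a monadic signature, each of
its atoms compares two arguments of $B$, compares an argument with a number of
size $O(D)$, or gives the residue of an argument modulo a number $p$ that
depends only on the order.
\end{lemma}

\begin{proof}
\emph{Small weights.} All values with $m\leq M$ can be computed from
\eqref{eq:rec} in time polynomial in $M+|\F|+A+W$. To see that they are short,
note that a tuple of weight $m$ without $f$ has at most $2m$ symbols. The sum
of the Cantor coefficients is subadditive, submultiplicative, and equal to $1$
on $\eta$. By induction on \eqref{eq:rec}, it is therefore at most the number
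of the corresponding tuples without $f$, which is at most $(|\F|+1)^{2m}$. By
the same induction, the degree is at most the largest number of symbols in such
a tuple. For $m\leq M$, only the positions of $a,b$ relative to $0,\dots,M+1$
matter. So this range is described by a table, and it remains to treat $m>M$
for a suitable polynomial $M$.

\emph{Monadic signatures with at most one unary symbol.} Take $M=W$. If there
is no unary symbol other than $f$, all values with $m>W$ vanish, and we put
$p=1$. Otherwise let $p$ be the weight of the unary symbol. Then for $m>W$ both
$C(m)$ and $P_1(m)$ equal the number of constants $c$ with $w(c)\equiv m\pmod
p$. Also $P_1(m;a,b)$ is $P_1(m)$ if $a\leq m<b$, and $0$ otherwise.

\emph{Other signatures: which weights occur.} If some $g$ has arity at least
$2$, take a constant $c$ and the contexts $X=g(\Box,c,\dots,c)$ and
$Y=g(c,\dots,c,\Box)$. Otherwise take distinct unary $g,g'$ and put
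$X=g(g'(\Box))$, $Y=g'(g(\Box))$. Both contexts add the same weight $p$, with
$0<p\leq V=2AW$.

For $1\leq r\leq A$ let $S_r$ be the set of weights of $r$-tuples. Applying $X$
shows $S_r+p\subseteq S_r$. Call $w(g)+w(c_2)+\dots+w(c_{\ar(g)})$ an
\emph{increment}, for any nonconstant $g\neq f$ and constants $c_i$. An
$r$-tuple with nonconstant symbol occurrences $g_1,\dots,g_l$ has
$r+\sum_i(\ar(g_i)-1)$ occurrences of constants. Hence its weight is a sum of
$r$ weights of constants and some increments. Conversely, every such sum lies
in $S_r$. Among any $p$ increments, some nonempty subfamily has a sum divisible
by $p$. Removing such subfamilies until fewer than $p$ increments remain, we
get
\begin{equation}\label{eq:weights}
S_r=\bigcup\{\,m_0+p\nat: m_0\in S_r,\ m_0\leq V^2\,\}.
\end{equation}
Together with the table, this gives a short quantifier-free formula for $S_r$.

\emph{Other signatures: large weights.} Call an ordinal \emph{large} if it is
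$\omega^D\cdot\xi$ with $\xi>0$ when $f$ is present, and if it is finite and at
least $2^D$ when $f$ is absent. All large ordinals are equivalent under
$\equiv_D$. A sum of large ordinals is large. So is the product, in either
order, of a large ordinal and a nonzero value of a counting function.

Let $M_1=V^2+Dp$. We claim that $P_1(m)$ is large whenever $m\in S_1$ and
$m>M_1$. By \eqref{eq:weights}, $m=|t|+jp$ for some term $t$ and some $j>D$. If
$f$ is absent, apply to $X[t]$ any sequence of $j-1$ contexts $X$ or $Y$. This
gives $2^{j-1}$ different terms of weight $m$. If $f$ is present, choose $D$
occurrences of symbols other than $f$ in $X^j[t]$ and insert arbitrary powers
of $f$ above them. The resulting terms are ordered lexicographically by the
exponents, so $P_1(m)\geq\omega^D$. As $P_1(m)=C(m)\cdot\omega$ is a power of
$\omega$, it is large.

By \eqref{eq:rec} and induction on $r$, the value $P_r(m;a,b)$ is zero or large
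for $m>rM_1$. So for $m>M=AM_1+W$ every counting function is zero or large, and
we only have to say when it is nonzero. For $C(m)$ the condition is $m\in S_1$.
For $P_1(m;a,b)$ it is $m\in S_1\wedge a\leq m<b$. For $r\geq2$ it is the
existence of $j\in[a,b)$ with $j\in S_1$ and $m-j\in S_{r-1}$. If such a $j$
satisfies $j>V^2$ and $j\geq a+p$, then $j-p$ also works by
\eqref{eq:weights}. So a disjunction over
$j\in\{0,\dots,V^2\}\cup\{a,\dots,a+p-1\}$ suffices.
\end{proof}

An \emph{arithmetical form} is a conjunction of comparisons and gap literals on
parameters with an existential Presburger formula in numerical terms. If there
are no free core variables, it is just an existential Presburger formula.

\begin{lemma}\label{lem:general}
An existential formula of $\Lang$ can be transformed into arithmetical forms in
nondeterministic time polynomial in $n+W$, where $n$ is the length of the
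input.
\end{lemma}

\begin{proof}
Compute an ordinal form by Lemma~\ref{lem:forms}. Let it have $q$ equations,
let $D$ be the maximum of $1$ and the precisions of its gap literals, and put
$D^*=D+2q$. Guess a $D^*$-reduced value for every basic term and every ordinal
variable. Using Lemma~\ref{lem:ordinals}(1), check that these values satisfy
all gap literals, and all equations modulo $\equiv_{D^*}$.

Output the Presburger literals, the comparisons, and for each basic term the
statement that it is $\equiv_{D^*}$ to its guessed value. For a gap this is an
atom, and for a counting term it is given by Lemma~\ref{lem:count}. For a
linear expression it is an equality, an inequality, or false. For $\omega$ it
is true or false.

A solution of the system satisfies the output of the branch that guesses its
reduced values. Conversely, suppose an output holds. We assign exact values to
the ordinal variables for $j=q,\dots,1$, so that equation $j$ holds and the
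variables it introduces are $\equiv_{D+2j-2}$ to their guesses. The right side
$E_j$ contains only basic terms and variables introduced later, and all of
these are $\equiv_{D+2j}$ to their guesses. Hence the exact value of $E_j$ is
$\equiv_{D+2j}$ to the guessed value of the left side. If the left side is a
variable, give it the value of $E_j$. Otherwise use
Lemma~\ref{lem:ordinals}(2). In the end every variable is $\equiv_D$ to its
guess, so the gap literals hold too.
\end{proof}

The dependence on $W$ is too costly for binary weights. It can be avoided for
the innermost block, because there we need only lower bounds on the counting
functions.

\begin{lemma}\label{lem:atleast}
For a counting function $B$ and a number $l$ in unary, the condition $B\geq l$
can be transformed into existential Presburger formulas in nondeterministic
polynomial time.
\end{lemma}

\begin{proof}
The case $P_0$ is trivial, and for $C$ we distribute $l$ among the summands in
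\eqref{eq:rec}. The condition $P_r(m;a,b)\geq l$ asks for $l$ different tuples
whose components satisfy linear conditions on their weights. Write terms in
prefix notation. No term is a proper prefix of another, so two different terms
have different symbols at some common position. For each pair of tuples, guess
a component and two different symbols, and introduce a variable for the
position at which they occur. In each of the $rl$ terms also mark the last
position, and guess its symbol. For each term, guess the order of its marked
positions, allowing ties only between equal symbols.

It remains to express the existence of a term $u_1g_1\dots u_sg_s$ of a given
weight with given symbols $g_j$ at given positions. Introduce variables for the
number of occurrences of each symbol in each word $u_j$. The weight and the
positions are linear in these variables. A word is a term if and only if the
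sum of $\ar(g)-1$ over its symbols is $-1$ and the sum over every proper prefix
is nonnegative. Impose the first condition, and impose the second only at the
two ends of each $u_j$. These linear conditions are necessary. They are also
sufficient: if $u_j$ is arranged by decreasing arity, the partial sums along it
first rise and then fall, so their minimum is at an end.
\end{proof}

\begin{lemma}\label{lem:binary}
An existential formula of $\Lang$ without gap atoms can be transformed into
arithmetical forms in nondeterministic polynomial time.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:forms} gives an ordinal form with $q$ equations and no gap
literals. Guess a number $\hat\xi\leq q$ for every basic term and ordinal
variable $\xi$. Check that with these numbers every left side is at most the
corresponding right side. Output the Presburger literals, the comparisons, and
$\xi\geq\hat\xi$ for each basic term $\xi$. For counting terms we use
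Lemma~\ref{lem:atleast}. For a gap, $\xi\geq l$ is the conjunction of
$\xi\not\equiv_li$ over $i<l$.

Suppose an output holds. Solve the equations from last to first, keeping
$\xi\geq\hat\xi$ for every variable. For $\alpha=E$ take the value of $E$. For
$\alpha+1+\beta=E$, monotonicity gives $E\geq\hat\alpha+1+\hat\beta$. So we may
take $\alpha=\hat\alpha$ and let $\beta$ be the remainder.

Conversely, take a solution of the system. Put $\hat\xi=\min(\xi,q)$ for basic
terms, and initially $\hat\xi=0$ for variables. Treat the equations from first
to last, with the following invariant before equation $j$: every variable
satisfies $\hat\xi\leq\xi$, and the numbers of the variables introduced by
equations $j,\dots,q$ sum to at most $j-1$.

With these numbers, the left side of equation $j$ evaluates to some $l\leq j$,
and $l$ is at most the true value of the right side. Write $l=\sum_il_i$ with
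$l_i$ at most the true value of the $i$th product. If that product ends in a
variable $\xi$, raise $\hat\xi$ to $\min(l_i,\xi)$ if it is smaller. Now every
factor $\zeta$ of the product has $\hat\zeta\geq\min(l_i,\zeta)$, so the
product of the numbers is at least $l_i$. Thus equation $j$ passes the check,
and later steps can only increase its right side. The total increase is at most
$l$, while the variables introduced by equation $j$ carried at least $l-1$. So
the invariant is preserved, and all numbers stay at most $q$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the lower bound, which does not use the order. It is a variant of
the known encodings for pure term algebras \cite{FR,CH,Vor,VV}. We give it in
full because the exact number of quantifier blocks matters.

\begin{lemma}\label{lem:hard}
Over a non-monadic signature, the $\Sigma_k$ theory of $\TA$ is
$(k-1)$-NEXPTIME-hard, and the full theory is TOWER-hard.
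\end{lemma}

\begin{proof}
Fix a constant $c$. Read $c$ as the bit $0$ and every other term as the bit
$1$. For $k=1$ this encodes propositional satisfiability.

Fix $g$ of arity at least $2$. Let $\pi_0(t)$ and $\pi_1(t)$ be the first two
arguments of $t$ if its root is $g$, and $t$ otherwise. These functions are
total, and their graphs are existentially definable because $\F$ is finite. So
we may use them freely: they can be removed by adding variables to the
innermost block, whether it is existential or universal.

Let $N_j=\exp_j(n)$. For $j\geq1$, view any term $x$ as a \emph{$j$-array} with
$N_j$ cells. Cell $\nu$ is obtained from $x$ by applying
$\pi_{\nu_0},\pi_{\nu_1},\dots$ in turn, where $\nu_0,\nu_1,\dots$ are the
$N_{j-1}$ binary digits of $\nu$. Every sequence of $N_j$ terms is the content
of some $j$-array. Also view any term $a$ as a \emph{$j$-address} denoting a
number below $N_j$. Its $i$th digit is the bit $\pi_0\pi_1^i(a)$ if $j=1$, and
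the bit in cell $i$ of the $(j-1)$-array $a$ if $j>1$. Every number below $N_j$
has an address.

We construct $\Pi_{j-1}$ formulas $\Zero_j(a)$, $\Last_j(a)$ and
$\Succ_j(a,a')$. They say that the denoted numbers are $0$, are $N_j-1$, and
are consecutive, respectively. We also construct a $\Sigma_j$ formula
$\Get_j(x,a,z)$, saying that $z$ is the cell $x[a]$. For $j=1$ the first three
are quantifier-free, and $\Get_1$ existentially quantifies the $n+1$ terms
along the path.

A \emph{$j$-statement} is a conjunction of universally quantified implications
whose premises are conjunctions of formulas $\Zero_j,\Last_j,\Succ_j$ and whose
conclusions are quantifier-free conditions on terms and cells. If we name each
cell by a universal variable with a premise $\Get_j$, a $j$-statement becomes a
$\Pi_j$ formula.

Clearly $\Zero_{j+1}$ and $\Last_{j+1}$ are $j$-statements. So is
$\Succ_{j+1}(a,a')$. Say that position $i$ carries if $a[i]$ is $1$ and $a'[i]$
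is $0$. The formula states that the digits at position $0$ differ, that those
at $i+1$ differ exactly when $i$ carries, and that the last position does not
carry. Finally, $\Get_{j+1}(x,a,z)$ says that some $j$-array $y$ lists the
path:
\[
\begin{aligned}
\exists y\,\forall i,i'\,\bigl(&(\Zero_j(i)\to y[i]=x)\wedge
(\Succ_j(i,i')\to y[i']=\pi_{a[i]}(y[i]))\\
&\wedge(\Last_j(i)\to z=\pi_{a[i]}(y[i]))\bigr).
\end{aligned}
\]
Here $\pi_{a[i]}$ abbreviates a case distinction on a bit. This formula is
$\Sigma_{j+1}$. All formulas of level $j$ have length $2^{O(j)}n^{O(1)}$.

Consider tiling the $N_j\times N_j$ square, given the tiles, their horizontal
and vertical compatibility relations, and the first $n$ tiles of the first row.
By the usual encoding of computations as tilings \cite{BGG}, this problem is
$j$-NEXPTIME-hard, and it is TOWER-hard when $j$ is part of the input.
Represent the tiles by distinct terms. Then a $j$-statement expresses that the
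cells $x[a][b]$ form a correct tiling. Prefixing $\exists x$ gives a
$\Sigma_{j+1}$ sentence.
\end{proof}

\begin{theorem}\label{thm:main}
\MainText
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hard}, only the upper bounds remain. Let the input, including
the order, have length $n$, so that $W\leq2^n$. Translate the sentence by
Lemma~\ref{lem:translate}. For $k=1$, apply Lemma~\ref{lem:binary} and (PA1).

For $k\geq2$, eliminate the inner $k-1$ blocks from the inside, treating a
universal block through its negation. To eliminate a block, enumerate all
branches of Lemma~\ref{lem:binary} for the innermost block, or of
Lemma~\ref{lem:general} for the others. Apply (PA2) to each output, regarding
its numerical terms as variables, and take the disjunction. The first
elimination takes time $2^{n^{O(1)}}$. A later one, on a formula of length $s$,
takes time $2^{(s+n+W)^{O(1)}}$. So $j$ eliminations take time
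$\exp_j(n^{O(1)})$. We are left with an existential sentence of length
$\exp_{k-1}(n^{O(1)})$. Lemma~\ref{lem:general} and (PA1) decide it in
nondeterministic time $\exp_{k-1}(n^{O(1)})$.

An arbitrary sentence has at most $n$ blocks, so the same procedure runs in
time bounded by a tower of height $O(n)$.
\end{proof}

We turn to monadic signatures and fix an order over one. Let $p$ be as in
Lemma~\ref{lem:count}. A Presburger atom is \emph{simple} if it has the form
$t-t'\leq\kappa$ or $t\equiv\kappa\pmod p$, where $t,t'$ are numerical terms or
$0$. Let $d,D\geq1$. A quantifier-free formula of $\Lang$ has \emph{rank}
$(d,D)$ if $\sigma_1$ is nested at most $d$ times, all precisions are at most
$D$, all Presburger atoms are simple, and $|\kappa|\leq2^D$ in every
inequality.

\begin{lemma}\label{lem:rank}
If $\varphi$ has $N$ variables and rank $(d,D)$, then $\exists\bar y\,\varphi$
is equivalent to a quantifier-free formula of rank
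$(O(Nd),\,D+(2Nd)^{O(1)})$.
\end{lemma}

\begin{proof}
We follow Lemmas~\ref{lem:forms} and~\ref{lem:general}. The initial step
creates at most $d+1$ definitions for each bound variable. So there are $O(Nd)$
rounds, nodes and bound numerical variables, the nodes have depth $O(Nd)$, and
there are $q=O((Nd)^2)$ equations.

A definition has at most one argument. Therefore its weight, like each argument
of a counting function, is a numerical term or $0$ plus a bounded constant. The
nonconstant linear factors have the form $e$ or $e'-e-1$. By
Lemma~\ref{lem:count}, all Presburger atoms of the output are thus simple, with
constants at most $2^{D+2q+O(1)}$. All precisions are at most $D+2q$.

Eliminate the numerical variables one at a time, as in Cooper's method
\cite{Cooper}. Let $\psi$ be a Boolean combination of simple atoms with
constants bounded by $\kappa$. The least $z$ satisfying $\psi$ is within
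$\kappa+p$ of $0$ or of another numerical term, since otherwise $z-p$ satisfies
the same atoms. So $\exists z\,\psi$ is the disjunction of
$t+e\geq0\wedge\psi[z:=t+e]$ over these terms $t$, including $0$, and over
$|e|\leq\kappa+p$. Its atoms are simple, with constants at most $2\kappa+p$.
All eliminations together multiply the bound by $2^{O(Nd)}$.
\end{proof}

\begin{theorem}\label{thm:monadic}
\MonadicText
\end{theorem}

\begin{proof}
\emph{Upper bounds.} The \emph{$(d,D)$-type} of a tuple records the following
data about its core terms of depth at most $d$ and its numerical terms: all
comparisons, all gaps modulo $\equiv_D$, all residues modulo $p$, and for each
difference $t-t'$ either its value in $[-2^D,2^D]$ or the side on which it
leaves this interval. A type is a formula of rank $(d,D)$ whose length is
polynomial in $d$, $D$ and the number of variables. The truth value of any
formula of that rank can be read from it.

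Translate the given sentence into $Q_1\bar x_1\dots Q_k\bar x_k\,\varphi$, with
$N$ variables. The matrix has rank $(d_k,D_k)=(1,O(1))$. Define
$(d_{j-1},D_{j-1})$ from $(d_j,D_j)$ by Lemma~\ref{lem:rank}. All these numbers
are $(2N)^{O(k)}$.

Consider the following game, starting with $\tau_0$ true. In round $j$ the
owner of $Q_j$ chooses a $(d_j,D_j)$-type $\tau_j$ in $\bar x_1,\dots,\bar
x_j$. The player must also supply a certificate that $\tau_{j-1}\wedge\tau_j$
is satisfiable, and loses otherwise. By Lemma~\ref{lem:general} and (PA1), such
certificates have polynomial length and can be checked in polynomial time. At
the end, the existential player wins if $\tau_k$ makes $\varphi$ true.

By Lemma~\ref{lem:rank}, $\exists\bar x_j\,\tau_j$ holds for all tuples of type
$\tau_{j-1}$ or for none. So for every tuple of type $\tau_{j-1}$, the legal
moves are exactly the types of its extensions. By backward induction, the
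existential player wins if and only if the sentence is true. This gives
membership in $\Sigma_k^p$ for fixed $k$, and in AEXP(poly) in general.

If there is only one unary symbol $g$, code $g^i(c)$ by $(c,i)$. We have
$t\prec g(t)$, and $g(s)\prec g(t)$ is equivalent to $s\prec t$. So for fixed
$c,c'$ the relation $g^i(c)\prec g^j(c')$ depends only on $j-i$, and
monotonically. Hence $\TA$ is interpretable in $(\nat,<)$, whose theory is in
PSPACE \cite{FR}. Without unary symbols $\TA$ is finite, and the same bound
holds.

\emph{Lower bounds.} Using $x=c$ as a truth value, we encode quantified Boolean
formulas. This gives hardness for $\Sigma_k^p$ and for PSPACE \cite{Sto}.

Now let $g,g'$ be distinct unary symbols. Let $\mathrm{tail}$ be the definable
function that removes a unary root and fixes constants. Let $T_0(x,y)$ define
its graph, and let $T_{i+1}(x,y)$ be
\[
\exists z\,\forall u,v\,\bigl(((u=x\wedge v=z)\vee(u=z\wedge v=y))\to
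T_i(u,v)\bigr).
\]
Then $T_i$ defines $\mathrm{tail}^{2^i}$ and has length polynomial in $i$. Let
a term $x$ represent the $n$-ary Boolean function that is true at the binary
digits of $\nu$ exactly when $\mathrm{tail}^\nu(x)$ has root $g$. Every
function is represented by a word in $g,g'$. Evaluation is expressed by
chaining $T_0,\dots,T_{n-1}$, using equality instead where a digit is $0$. This
encodes Boolean formulas with quantifiers over Boolean functions, whose truth
problem is AEXP(poly)-complete \cite{Lueck}.
\end{proof}

For constraints over a monadic signature we need a bound on the size of
solutions. By naming subterms, we may assume that all atoms have the form
$x\prec y$, $x=y$, $x=c$ or $y=g(x)$.

\begin{lemma}\label{lem:small}
For a fixed order over a monadic signature there is a polynomial $M=M(n)$ such
that every solvable constraint of this form and of length $n$ has a solution
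with weights at most $M$ and at most $nM$ consecutive occurrences of $f$.
\end{lemma}

\begin{proof}
Translate the existential closure of the constraint by
Lemma~\ref{lem:translate}. Add free numerical variables $m_x$ with the atoms
$m_x=|x^\circ|$, and apply Lemma~\ref{lem:general}. The outputs are existential
Presburger formulas that together define the weight vectors of the solutions.
As in Lemma~\ref{lem:rank}, their atoms are simple. Each variable stands for a
weight or for a height, and no atom mixes the two kinds. Constants in atoms on
weights come only from the weights of symbols and from Lemma~\ref{lem:count}.
So they are bounded by some $\kappa=n^{O(1)}$.

Take a satisfying assignment, and sort $0$ and the values of all weight
variables. If two consecutive values differ by more than $\kappa+p$, decrease
the larger one and all values above it by $p$. This changes the truth of no
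atom. Repeating the step gives a solution with weights at most some
$M=n^{O(1)}$.

Each term of this solution is a word $f^{e_1}g_1\dots f^{e_l}g_l$ with $g_i\neq
f$ and $l\leq M$. Terms of equal weight are ordered lexicographically by
$(e_1,g_1,e_2,\dots)$. List $0$ and all exponents of the solution in increasing
order, and replace each by its index in the list, counting from $0$. This fixes
$0$, preserves order, and keeps consecutive integers consecutive. Hence all
atoms remain true, and the new exponents are at most $nM$.
\end{proof}

\begin{theorem}\label{thm:conj}
\ConjText
\end{theorem}

\begin{proof}
\emph{Non-monadic signatures.} Membership in NP is part of
Theorem~\ref{thm:main}. Put $\langle s,t\rangle=g(s,t,c,\dots,c)$, where
$\ar(g)\geq2$ and $c$ is a constant. The terms $a=\langle c,\langle
c,c\rangle\rangle$ and $b=\langle\langle c,c\rangle,c\rangle$ have equal
weight, and $a\prec b$. So $\langle a,s\rangle\prec\langle b,t\rangle$ holds
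exactly when $|s|\leq|t|$, and equality of weights is expressible by a
constraint. Let $t_0,t_1$ be terms of the least and the second least weight.
Then
\[
|\langle x,\langle y,z\rangle\rangle|=|\langle t_0,\langle t_0,t_1\rangle\rangle|
\]
holds exactly when one of $x,y,z$ has weight $|t_1|$ and the other two have
weight $|t_0|$. This encodes positive one-in-three satisfiability, which is
NP-hard \cite{Schaefer}.

\emph{Monadic signatures: numbering the terms.} Let $\Delta$ be the set of
terms obeying the bounds of Lemma~\ref{lem:small}. Identify its elements, in
increasing order, with $0,\dots,K-1$. The number of elements with a given
weight and root can be computed in polynomial time from \eqref{eq:rec},
replacing $\eta$ by $nM+1$ if $f$ is present.

Let $g$ be unary. The elements $t$ of weight $m$ with $g(t)\in\Delta$ form an
initial segment of the elements of weight $m$. For $g\neq f$ this segment
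contains all of them or none, and for $g=f$ it contains those of height below
$nM$. The symbol $g$ maps the segment increasingly onto the interval of
elements with weight $m+w(g)$ and root $g$. Thus $g$ is an increasing partial
map on $\Delta$, made of at most $M$ translations of intervals, all computable
in polynomial time.

With $\min\emptyset=K$ and $z$ ranging over the domain of this map, put
\[
g^+(x)=\min\{g(z):z\geq x\},\qquad g^-(y)=\min\{z:g(z)\geq y\}.
\]
Then $y=g(x)$ is equivalent to $y\geq g^+(x)\wedge x\geq g^-(y)$. The atom
$x=c$ is equivalent to $x\geq G(x)$, where $G(x)$ is $c$ for $x\leq c$ and $K$
otherwise. The atoms $x\prec y$ and $x=y$ become $y\geq x+1$ and $y\geq x\wedge
x\geq y$. So the constraint is a conjunction of inequalities $y\geq G(x)$ with
nondecreasing functions $G$. Moreover, $\Delta$ splits into polynomially many
intervals, called \emph{cells}, on each of which every $G$ is a constant or a
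translation.

\emph{Monadic signatures: solving the inequalities.} We maintain lower bounds
$\ell(x)$ valid in every solution, initially $0$, and reject if one of them is
at least $K$. The \emph{current cell} of $x$ is the one containing $\ell(x)$.
In each phase, draw an edge $x\to y$ with label $d$ for every inequality $y\geq
G(x)$ such that $G$ is the translation by $d$ on the current cell of $x$.

If no cycle has a positive sum, perform $n+1$ rounds of the updates
$\ell(y):=\max(\ell(y),G(\ell(x)))$, ending the phase as soon as a bound leaves
its cell. If none does, these are the Bellman--Ford updates for longest paths.
They reach a fixed point, which is a solution.

Otherwise find a simple cycle $x_0\to x_1\to\dots\to x_0$ with labels
$d_1,d_2,\dots$ and a positive sum. Going round it repeatedly, define
$v_0=\ell(x_0)$ and $v_{i+1}=v_i+d_{i+1}$. Suppose $v_i$ is a valid lower bound
for $x_i$ and does not lie above its current cell. Then $\max(v_i,\ell(x_i))$
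is a valid bound inside that cell, so by monotonicity $v_{i+1}$ is a valid
bound for $x_{i+1}$. Consequently the first $v_i$ lying above the current cell
of $x_i$ is a valid bound. It is found by one division for each vertex of the
cycle, and we set $\ell(x_i):=v_i$.

Each phase takes polynomial time and either finishes or moves a variable to a
higher cell. So there are polynomially many phases.
\end{proof}

\section{Related work and open problems}\label{sec:related}

Korovin and Voronkov \cite{KV} proved the case $k=1$ of
Theorems~\ref{thm:main} and~\ref{thm:monadic} for a fixed order, and
NP-hardness of constraint solving for some orders. We take from their paper the
plan of arranging terms in rows of equal weight, removing the heaviest row
first, and expressing the number of terms of a given weight in Presburger
arithmetic. Their counting formulas grow with the numerical values of the
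weights; Lemma~\ref{lem:atleast} avoids this. Our way of comparing weights by
an ordering atom adapts an example of theirs. They also proved decidability of
the full theory for monadic signatures \cite{KVunary}. Restricted classes of
constraints were studied more recently by Briefs, Leidinger and Weidenbach
\cite{BLW}.

The closest result for quantified formulas is the decidability theorem of
Zhang, Sipma and Manna \cite{ZSM}. The use of selectors together with
predicates measuring the gap between two terms comes from their work. They had
earlier studied block elimination for term algebras with a length function but
without the order \cite{ZSMlength}. Our gaps are ordinals because a unary
symbol of weight zero makes the weight classes infinite. Truncating Cantor
normal forms is a classical device in the first-order theory of ordinals; see
Ehrenfeucht \cite{Ehr}. The bound of one exponential per block also relies on
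the theorem (PA2) of Haase, Krishna, Madnani, Mishra and Zetzsche \cite{HKMMZ}.

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:monadic} hold for pure
term algebras, and we claim no novelty for their methods. Nonelementary bounds
for pairing functions and trees appear in \cite{FR,CH,Vor}, and the alternating
exponential bound for two unary symbols goes back to Volger \cite{Volger}; see
also \cite{VV}. Our upper bounds show that adding a Knuth-Bendix order to a
term algebra changes neither the complexity class of any $\Sigma_k$ theory nor
that of the full theory. The treatment of positive cycles in
Theorem~\ref{thm:conj} is similar to the acceleration used for range
constraints by Su and Wagner \cite{SW}.

We leave two questions. The first is whether Theorem~\ref{thm:main} extends to
the ordinal weights of Ludwig and Waldmann \cite{LW}. The second is the exact
complexity of the monadic problems when the order is part of the input, since
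our proofs of Theorems~\ref{thm:monadic} and~\ref{thm:conj} assume a fixed
order.

\end{document}
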